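\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Rc}{R_{\mathsf{cas}}}
\newcommand{\Ro}{R_{\mathsf{opt}}}
\newcommand{\KL}{\mathsf{KL}}

\begin{document}
\title{Cascade Codes Are Asymptotically Optimal Among All Exact-Repair Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elyasi and Mohajer conjectured that cascade codes attain the optimum storage-bandwidth trade-off of exact-repair regenerating codes. This is known for linear codes, but for arbitrary codes only when $d=k$ or $k\le 4$. We prove an asymptotic form of the conjecture for all parameters $(n,k,d)$ and all codes, linear or not. We compare codes by their redundancy $k\alpha-F$, which is a finer measure than the file size $F$. On the $\mu$-th segment of the trade-off, no code improves on the redundancy of cascade codes by more than a factor $1+O\big((\ln(M+2)/M)^{1/3}\big)$, where $M=\max\{\mu,\,k/(d-k+1)\}$ and the constant is absolute. Hence cascade codes are optimal up to a constant factor for all parameters, and up to a factor $1+o(1)$ along the entire trade-off when $d/k\to1$. For fixed $d-k$ we obtain the limiting trade-off, including its part exponentially close to the MSR point. The proof removes one node at a time from an extremal joint distribution of the node contents. The exact conjecture remains open.
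\end{abstract}

\section{Introduction}
A distributed storage system pays for reliability in two ways: it stores more than the file, and it moves data whenever a node is replaced. Regenerating codes \cite{dimakis} trade one cost against the other. If a replacement node only has to keep the system working, the best trade-off is given by a cut-set bound. If it has to hold exactly the lost data, the best trade-off is unknown in general.

The strongest known construction is the family of cascade codes of Elyasi and Mohajer \cite{cascade}, who conjectured that it cannot be improved. The conjecture was recently proved for linear codes \cite{linear}. This leaves the question of how much nonlinear codes can gain. We bound the gain for all system parameters at once, and show that it vanishes asymptotically.

\subsection{Problem Formulation and System Model}
Let $n>d\ge k\ge2$. A file of entropy $F$ is encoded into node contents $W_1,\dots,W_n$ with $H(W_i)\le\alpha$. An exact-repair regenerating code has two properties.
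\begin{enumerate}
\item \textbf{Data Recovery:} The file is a function of the contents of any $k$ nodes.
\item \textbf{Node Repair:} For every node $l$ and every set of $d$ other nodes, each node $i$ in the set can compute from $W_i$ a message $S_{i\to l}$ with $H(S_{i\to l})\le\beta$, such that these $d$ messages determine $W_l$.
\end{enumerate}
Alphabets are finite and all maps are arbitrary. The messages may depend on the set of helpers. Every such code satisfies the cut-set bound \cite{dimakis}
\begin{align}
F\le\sum_{i=1}^{k}\min\big(\alpha,(d-i+1)\beta\big).\label{eq:cutset}
\end{align}
This bound is attained at the minimum storage (MSR) point $\alpha=(d-k+1)\beta$ and at the minimum bandwidth (MBR) point $\alpha=d\beta$. We study the range between them.

\subsection{An Overview of the Related Works}
Cascade codes \cite{cascade} exist for every $(n,k,d)$, and the moulin codes of \cite{moulin} have the same parameters. The known converses fall into three groups.

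\noindent\textbf{1. Linear codes:} The case $d=k$ was settled in \cite{elyasi15,prakash,duursma15}. The optimality of cascade codes among linear codes for all $(n,k,d)$ was proved in \cite{linear}.

\noindent\textbf{2. Arbitrary codes with special parameters:} Tian \cite{tian433} solved the $(4,3,3)$ system and showed that \eqref{eq:cutset} is not tight. Tight converses are known for $k=3$ \cite{sasidharan}, for $k=4$ \cite{k4}, and for $d=k$ \cite{tiankd}. The last two use conditional copies of random variables, and \cite{tiankd} is the work closest to ours.

\noindent\textbf{3. Arbitrary codes with general parameters:} Shah et al.\ \cite{shah} showed that the interior points of \eqref{eq:cutset} cannot be met exactly, except possibly in a neighborhood of the MSR point. Quantitative improvements of \eqref{eq:cutset} appear in \cite{duursma14,mohajer,sasidharan}. For fixed $d-k\ge1$ and large $k$, a constant fraction of the cascade codes lie inside the neighborhood left open in \cite{shah}. To our knowledge, no earlier converse for arbitrary codes is asymptotically tight throughout that range.

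Our proof draws on several known ideas. The node potential of Section~\ref{sec:potentials} is a support function of the Gray--Wyner region \cite{gray}. Reusing the joint law of a node and its surroundings as a new channel is an instance of the copy technique of Zhang and Yeung \cite{zhang}. Passing to an extremal object before applying an inequality is in the spirit of Petridis's proof of Pl\"unnecke's inequality \cite{petridis}. The recursion in Section~\ref{sec:ceiling} is an entropic relative of the bound on intersections of repair subspaces of linear MSR codes \cite{balaji}.

\subsection{Notation and Terminologies}
We write $[j]=\{1,\dots,j\}$ and $x_+=\max(x,0)$. For a set $\cJ$, we write $W_{\cJ}=(W_i)_{i\in\cJ}$ and $S_{\cJ\to l}=(S_{i\to l})_{i\in\cJ\setminus\{l\}}$. A binomial coefficient $\binom{a}{b}$ is zero unless $0\le b\le a$. Since the case $d=k$ is solved in \cite{tiankd}, we assume $d>k$, and set
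\[
r=d-k,\qquad q=d-k+1,\qquad \kappa=k/q .
\]

\subsection{Paper Organization}
Section~\ref{sec:main} states the main result, and Section~\ref{sec:review} collects the facts we need about cascade codes. Section~\ref{sec:potentials} introduces two potential functions and the inequalities that link them. Sections~\ref{sec:amp} and~\ref{sec:ceiling} bound one of these functions from below and from above. Section~\ref{sec:bounds} compares the bounds and proves the theorem. Section~\ref{sec:discussion} discusses what remains open. The corollaries are proved in Appendix~\ref{app:cor}.

\section{Main Result}\label{sec:main}
By \cite[Theorem~1]{cascade}, for every $n>d$ and every \emph{mode} $\mu\in[k]$ there is a cascade code with
\begin{align}
\alpha_\mu=\sum_{m=0}^{\mu}r^{\mu-m}\binom km,\qquad
\beta_\mu=\sum_{m=0}^{\mu}r^{\mu-m}\binom{k-1}{m-1},\qquad
F_\mu=k\alpha_\mu-\binom{k}{\mu+1}.\label{eq:cascade}
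\end{align}
For any code, define the \emph{excess storage} $A$ and the \emph{redundancy} $R$ by
\[
A=\alpha-q\beta,\qquad R=k\alpha-F .
\]
Both vanish at the MSR point. Finding the trade-off means finding the least $R$ for given $(\alpha,\beta)$.

The ratio $\alpha_\mu/\beta_\mu$ decreases from $d$ to $q$ (Lemma~\ref{lm:cascade}). We say that a pair with $q\beta<\alpha\le d\beta$ lies \emph{on segment} $\mu\in[k-1]$ if
\begin{align}
\frac{\alpha_{\mu+1}}{\beta_{\mu+1}}<\frac\alpha\beta\le\frac{\alpha_\mu}{\beta_\mu}.\label{eq:segment}
\end{align}
Then $(\alpha,\beta)=a(\alpha_\mu,\beta_\mu)+b(\alpha_{\mu+1},\beta_{\mu+1})$ for unique $a,b\ge0$. Space sharing between the two modes gives the redundancy
\[
\Rc=a\binom{k}{\mu+1}+b\binom{k}{\mu+2}.
\]
The conjecture of \cite{cascade} is that $R\ge\Rc$ for every code.

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $n>d>k\ge2$, and consider any exact-repair regenerating code, linear or not, with $(\alpha,\beta)$ on segment $\mu$. Put $M=\max\{\mu,\kappa\}$. Then
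\begin{align}
\Rc\le\left(1+c\left(\frac{\ln(M+2)}{M}\right)^{1/3}\right)R.\label{eq:main}
\end{align}
Away from the threshold $\mu=\kappa$, the following sharper bounds hold.
\begin{enumerate}
\item If $\varepsilon=1-\kappa/\mu$ satisfies $\varepsilon\ge\mu^{-1/3}$, then
\begin{align}
\Rc\le\left(1+\frac{1+10\,\varepsilon^{-2}\ln(\mu+2)}{\mu+1}\right)R.\label{eq:main:high}
\end{align}
\item If $\mu+2<\kappa$, then
\begin{align}
R\ge\left(1-\frac{6\kappa}{(\kappa-\mu-2)^3}\right)\Rc.\label{eq:main:low}
\end{align}
\end{enumerate}
\end{thm}

Let $\Ro$ be the least value of $k\alpha-F$ for the given $(\alpha,\beta)$, where $(\alpha,\beta,F)$ ranges over the closed cone generated by the parameters of all codes. Thus $\Ro\le\Rc$.

\begin{cor}\label{cor:uniform}
The ratio $\Rc/\Ro$ is bounded by an absolute constant. For every $\eta>0$ there is $M_0$, depending only on $\eta$, such that $\Rc\le(1+\eta)\Ro$ holds in both of the following cases:
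\begin{enumerate}
\item on all segments $\mu\ge M_0$, for every $(n,k,d)$;
\item on the entire trade-off, whenever $k\ge M_0(d-k+1)$.
\end{enumerate}
\end{cor}

When $A\le\beta$, the cut-set bound says only that $R\ge A$. The next corollary gives the true ratio $R/A$ near the MSR point. Here $\KL(p\|p')=p\ln\frac p{p'}+(1-p)\ln\frac{1-p}{1-p'}$.

\begin{cor}\label{cor:limit}
Fix $q=d-k+1\ge2$ and let $k\to\infty$, with any $n>d$. Suppose that $A>0$, $A/\beta\to0$ and $\frac1k\ln(\beta/A)\to\gamma\in[0,\infty]$. Let $p\in[1/q,1]$ be the solution of $\KL(p\|1/q)=\min\{\gamma,\ln q\}$. Then $\Ro/A\to1/p$.
\end{cor}

In particular, in this regime exact repair multiplies the redundancy allowed by \eqref{eq:cutset} by $d-k+1$, unless the operating point is exponentially close to the MSR point.

\begin{rem}
A bound on the redundancy is stronger than the same bound on the file size. Lemma~\ref{lm:cascade} gives $\Rc\le k\alpha/(\mu+1)$. Hence $\Rc\le(1+\eta)R$ implies $F\le(1+\eta/\mu)(k\alpha-\Rc)$.
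\end{rem}

\section{A Review of the Cascade Code Parameters}\label{sec:review}
Let $A_\mu=\alpha_\mu-q\beta_\mu$ and $R_\mu=\binom{k}{\mu+1}$ be the excess storage and the redundancy of mode $\mu$.

\begin{lm}\label{lm:cascade}
We have $A_\mu=\binom{k-1}{\mu}$ and $kA_\mu=(\mu+1)R_\mu$. The ratio $\alpha_\mu/\beta_\mu$ decreases strictly from $d$ at $\mu=1$ to $q$ at $\mu=k$. On segment $\mu$,
\begin{align}
\frac{kA}{\mu+2}\le\Rc\le\frac{kA}{\mu+1}.\label{eq:Rcas}
\end{align}
\end{lm}
\begin{proof}
Pascal's identity in \eqref{eq:cascade} gives
\[
\alpha_\mu=\beta_\mu+\sum_{m=0}^{\mu}r^{\mu-m}\binom{k-1}{m}=\beta_\mu+r\beta_\mu+\binom{k-1}{\mu}.
\]
This proves the formula for $A_\mu$. The identity $kA_\mu=(\mu+1)R_\mu$ follows, and it gives \eqref{eq:Rcas} by linearity. For $\mu\le k-1$,
\[
\frac{\beta_\mu}{A_\mu}=\sum_{i=1}^{\mu}r^{i-1}\binom{k-1}{\mu-i}\Big/\binom{k-1}{\mu}.
\]
Each term increases with $\mu$, and so does the number of terms. Finally, $A_1/\beta_1=k-1$ and $A_k=0$.
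\end{proof}

By \eqref{eq:Rcas}, our task is to show that $kA/R$ cannot be much larger than $\mu$.

\section{Two Potential Functions}\label{sec:potentials}
Fix a code on segment $\mu$. We keep only $d+1$ nodes, so that $n=k+q$ and each $S_{i\to l}$ is a fixed function of $W_i$.

We may also assume that the code is symmetric. Take independent copies of the file, one for each permutation $\pi$ of $[n]$, and let node $i$ play the role of node $\pi(i)$ in copy $\pi$. This multiplies $(\alpha,\beta,F)$ by $n!$, which does not affect the theorem. In the new code, every relabeling of the nodes is realized by bijections of the alphabets that preserve the joint law and the repair functions. In particular, all nodes have the same entropy $\alpha_0\le\alpha$.

Data recovery will be used only in the form $H(W_{[k]})\ge F$. Therefore the inequalities below remain valid when $R$ is replaced by a larger number. Note also that $R\ge A>0$, by \eqref{eq:cutset} and \eqref{eq:segment}.

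\subsection{The Node Potential}
The first function measures how much the outgoing messages of one node overlap.

\begin{defi}
Let $i\in[n]$, let $\cL\subseteq[n]\setminus\{i\}$ have size $j$, and let $t\ge0$ be real. For a finite-valued random variable $Z$ jointly distributed with $W_i$, put
\[
\Phi_t(Z)=\sum_{l\in\cL}I(S_{i\to l};Z)-t\,I(W_i;Z).
\]
The \emph{node potential} is $C_t(j)=\sup_Z\Phi_t(Z)$.
\end{defi}

The value $\Phi_t(Z)$ depends only on the channel from $W_i$ to $Z$. By symmetry, $C_t(j)$ does not depend on $i$ or $\cL$. Directly from the definition,
\begin{align}
0\le C_t(j)\le j\beta,\qquad C_t(j-1)\le C_t(j).\label{eq:C:basic}
\end{align}

\subsection{The Configuration Potential}
The second function measures how well a group of nodes could repair one another. It ranges over all couplings of the node contents, and not only over the coupling used by the code.

\begin{defi}
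A \emph{configuration} on a set $\cJ\subseteq[n]$ is a tuple $\cS=(W_{\cJ},V)$ of jointly distributed finite-valued random variables, in which each $W_i$ has the same marginal law as in the code. The messages $S_{i\to l}$ are computed from $W_i$ by the repair functions of the code. Put
\begin{align*}
a_l(\cS)&=I(W_l;V,S_{\cJ\to l}),\qquad l\in\cJ,\\
D(\cS)&=\sum_{i\in\cJ}H(W_i)-H(W_{\cJ}\mid V),\\
e_t(\cS)&=\sum_{l\in\cJ}a_l(\cS)-t\,D(\cS).
\end{align*}
The \emph{configuration potential} is $E_t(j)=\sup_{\cS}e_t(\cS)$, where $|\cJ|=j$ and $t\ge0$. We set $E_t(0)=0$.
\end{defi}

By symmetry, $E_t(j)$ does not depend on $\cJ$. Since $D(\cS)\ge0$, it is finite and nonincreasing in $t$. Moreover,
\begin{align}
0\le E_t(j-1)\le E_t(j),\qquad\text{and}\qquad E_t(j)=0\ \text{ for }t\ge j.\label{eq:E:basic}
\end{align}
The first claim holds because adding an independent node to a configuration leaves $e_t$ unchanged. The second holds because $a_l(\cS)\le I(W_l;V,W_{\cJ\setminus\{l\}})\le D(\cS)$.

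\begin{ex}
Suppose that $m$ nodes store uniform bits subject to one parity check, and that each sends its bit to the others. Let $V$ be constant. Then $a_l=1$ for each node and $D=1$, so $e_t=m-t$. Each bit appears in $m-1$ outgoing messages, so $Z=W_i$ gives $\Phi_t(Z)=m-1-t$. Thus $E_t$ detects constraints that help repair more than $t$ nodes, and $C_t$ detects information that is sent to more than $t$ nodes.
\end{ex}

The code turns node potential into configuration potential, with a factor $q$.

\begin{lm}\label{lm:code}
For $0\le j\le k$ and real $t\ge1$,
\begin{align}
E_t(j)&\ge jA-tR+q\,C_t(j),\label{eq:code:1}\\
E_t(k)&\ge(k-qt)\alpha-tR.\label{eq:code:2}
\end{align}
\end{lm}
\begin{proof}
The case $j=0$ is trivial. Let $W_1,\dots,W_n$ have their joint law in the code, and let $\cH=[n]\setminus[k]$, a set of $q$ nodes. For each $h\in\cH$, pass $W_h$ through an arbitrary channel to obtain $Z_h$, using the $q$ channels independently.Consider the configuration $\cS$ on $[j]$ with $V=(W_{[k]\setminus[j]},Z_{\cH})$. For $l\in[j]$, the repair property shows that $V$, $S_{[j]\to l}$ and $S_{\cH\to l}$ together determine $W_l$. Hence
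\begin{align}
a_l(\cS)\ge\alpha_0-\sum_{h\in\cH}H(S_{h\to l}\mid Z_h)\ge\alpha_0-q\beta+\sum_{h\in\cH}I(S_{h\to l};Z_h).\label{eq:code:a}
\end{align}
Since the channels are independent, $I(W_{[k]};Z_{\cH})\le I(W_{\cH};Z_{\cH})\le\sum_hI(W_h;Z_h)$. Also,
\[
H(W_{[j]}\mid V)\ge H(W_{[k]}\mid Z_{\cH})-(k-j)\alpha_0 .
\]
Therefore
\begin{align}
D(\cS)\le k\alpha_0-F+\sum_{h\in\cH}I(W_h;Z_h).\label{eq:code:D}
\end{align}
Combining \eqref{eq:code:a} and \eqref{eq:code:D}, and optimizing each channel, we get
\[
E_t(j)\ge j(\alpha_0-q\beta)-t(k\alpha_0-F)+q\,C_t(j).
\]
The coefficient of $\alpha_0$ is $j-tk\le0$. So we may replace $\alpha_0$ by $\alpha$, which gives \eqref{eq:code:1}.

For \eqref{eq:code:2}, take $j=k$ and $Z_h=W_h$. Then $a_l(\cS)=\alpha_0$ and $D(\cS)\le(k+q)\alpha_0-F$. The coefficient of $\alpha_0$ in the resulting bound is $k-t(k+q)<0$, so we may again replace $\alpha_0$ by $\alpha$.
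\end{proof}

\subsection{Removing a Node}
The next lemma goes in the opposite direction. The parameter $\Delta$ will be used in two ways, first with $\Delta=1$ and then with $\Delta>1$.

\begin{lm}\label{lm:peel}
Let $\cS$ be a configuration on a set $\cJ$ of size $j\ge1$, let $i\in\cJ$, and let $t\ge\Delta\ge1$ be real. Then
\begin{align}
C_{t-\Delta}(j-1)-C_t(j-1)\ge e_t(\cS)-E_t(j-1)+(\Delta-1)\,a_i(\cS).\label{eq:peel}
\end{align}
\end{lm}
\begin{proof}
Put $\cL=\cJ\setminus\{i\}$ and $Y=(W_{\cL},V)$, and define $\Phi$ with respect to $i$ and $\cL$. Let $Z$ be the output of an arbitrary channel with input $W_i$, so that $Z - W_i - Y$ is a Markov chain.

Remove node $i$ and keep $Z$ as side information. This gives the configuration $\cS'=(W_{\cL},(V,Z))$ on $\cL$. We compare it with $\cS$. First,
\begin{align}
D(\cS)-D(\cS')&=H(W_i)-H(W_i\mid Y)-I(W_{\cL};Z\mid V)\nonumber\\
&\ge I(W_i;Y)-I(Z;Y)\nonumber\\
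&=I(W_i;Y\mid Z),\label{eq:peel:D}
\end{align}
where the last equality uses the Markov chain. Next, for $l\in\cL$,
\begin{align}
a_l(\cS)-a_l(\cS')&\le I(W_l;V,Z,S_{\cL\to l},S_{i\to l})-I(W_l;V,Z,S_{\cL\to l})\nonumber\\
&=I(W_l;S_{i\to l}\mid V,Z,S_{\cL\to l})\nonumber\\
&\le I(S_{i\to l};Y\mid Z),\label{eq:peel:a}
\end{align}
because $W_l$, $V$ and $S_{\cL\to l}$ are functions of $Y$.

Now regard $Z'=(Z,Y)$ as the output of a new channel with input $W_i$. By the chain rule,
\[
\Phi_t(Z')-\Phi_t(Z)=\sum_{l\in\cL}I(S_{i\to l};Y\mid Z)-t\,I(W_i;Y\mid Z).
\]
So \eqref{eq:peel:D} and \eqref{eq:peel:a} give
\begin{align}
e_t(\cS)-e_t(\cS')\le a_i(\cS)+\Phi_t(Z')-\Phi_t(Z).\label{eq:peel:e}
\end{align}
Since $V$ and $S_{\cJ\to i}$ are functions of $Y$, we have $I(W_i;Z')\ge a_i(\cS)$. Hence
\[
\Phi_t(Z')=\Phi_{t-\Delta}(Z')-\Delta\,I(W_i;Z')\le C_{t-\Delta}(j-1)-\Delta\,a_i(\cS).
\]
Insert this bound and $e_t(\cS')\le E_t(j-1)$ into \eqref{eq:peel:e}, and take the supremum over $Z$.
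\end{proof}

Define the partial sums
\[
T_t(j)=\sum_{i=0}^{j-1}C_t(i).
\]
With $\Delta=1$, taking the supremum over $\cS$ in \eqref{eq:peel} gives $E_t(j)-E_t(j-1)\le C_{t-1}(j-1)-C_t(j-1)$. Summing over $j$ yields
\begin{align}
E_t(j)\le T_{t-1}(j)-T_t(j)\qquad\text{for }t\ge1\text{ and }0\le j\le k.\label{eq:telescope}
\end{align}

\section{The Amplification Property}\label{sec:amp}
Inequality \eqref{eq:telescope} spreads the value of a configuration over $k$ node potentials. By itself it gives only $C_{t-1}(k)\ge E_t(k)/k$. The key step of the paper gains a factor of almost $t$ over this estimate. We apply Lemma~\ref{lm:peel} to a nearly optimal configuration, for which the term $e_t(\cS)-E_t(k-1)$ is almost nonnegative.

\begin{prop}\label{prop:amp}
For real $\Delta>1$ and $t\ge\Delta+1$,
\begin{align}
C_{t-\Delta}(k-1)\ge\Big(1-\frac1\Delta\Big)\frac tk\,E_t(k),\label{eq:amp:C}
\end{align}
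and consequently
\begin{align}
E_{t-\Delta}(k)\ge kA-(t-\Delta)R+\Big(1-\frac1\Delta\Big)\frac t\kappa\,E_t(k).\label{eq:amp}
\end{align}
\end{prop}
\begin{proof}
Fix $\tau\ge t$ and $\eta>0$. Choose a configuration $\cS$ on $[k]$ with $e_\tau(\cS)\ge E_\tau(k)-\eta$. It has three properties.
\begin{itemize}
\item By \eqref{eq:E:basic}, we have $e_\tau(\cS)-E_\tau(k-1)\ge-\eta$.
\item Since $E_\tau(k)\ge0$, we have $\sum_la_l(\cS)\ge\tau D(\cS)-\eta$. So some node $i$ has $a_i(\cS)\ge(\tau D(\cS)-\eta)/k$.
\item Since $E_{\tau+\Delta}(k)\ge e_\tau(\cS)-\Delta D(\cS)$, we have $D(\cS)\ge(E_\tau(k)-E_{\tau+\Delta}(k)-\eta)/\Delta$.
\end{itemize}
Apply Lemma~\ref{lm:peel} to this node $i$, with $\tau$ in place of $t$, and let $\eta\to0$. Since $E_\tau(k)\ge E_{\tau+\Delta}(k)$ and $\tau\ge t$, we obtain
\[
C_{\tau-\Delta}(k-1)-C_\tau(k-1)\ge\Big(1-\frac1\Delta\Big)\frac tk\,\big(E_\tau(k)-E_{\tau+\Delta}(k)\big).
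\]
Sum this over $\tau=t,t+\Delta,t+2\Delta,\dots$, stopping once $\tau\ge k$. Both sides telescope. By \eqref{eq:C:basic} and \eqref{eq:E:basic}, the result is \eqref{eq:amp:C}.

Inequality \eqref{eq:amp} now follows from \eqref{eq:code:1}, because $C_{t-\Delta}(k)\ge C_{t-\Delta}(k-1)$ and $q/k=1/\kappa$.
\end{proof}

\begin{rem}
This explains the threshold $\kappa$. For $t>\kappa$ and large $\Delta$, the coefficient of $E_t(k)$ in \eqref{eq:amp} exceeds one. So if $kA/R$ is well above $\kappa$, then $E_t(k)$ grows geometrically as $t$ decreases from $kA/R$.
\end{rem}

\section{The Binomial Upper Bound}\label{sec:ceiling}
We now show that the repair bandwidth limits this growth. Let $X_j$ be a binomial random variable with $j$ trials and success probability $1/q$. For integers $t,j\ge0$, put
\[
B_t(j)=q^2\beta\;\mathbb{E}\binom{(X_j-t)_+}{2}.
\]

\begin{lm}\label{lm:binomial}
For integers $t\ge0$ and $0\le j\le k$, we have $T_t(j)\le B_t(j)+jtR/q$.
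\end{lm}
\begin{proof}
For $j=0$ both sides vanish. For $t=0$, \eqref{eq:C:basic} gives $T_0(j)\le\binom j2\beta=B_0(j)$.

Let $t\ge1$ and $j<k$. By \eqref{eq:code:1}, \eqref{eq:telescope} and $A\ge0$,
\[
q\,C_t(j)\le T_{t-1}(j)-T_t(j)+tR .
\]
Since $T_t(j+1)=T_t(j)+C_t(j)$, this means
\[
T_t(j+1)\le\frac1q\,T_{t-1}(j)+\Big(1-\frac1q\Big)T_t(j)+\frac{tR}{q}.
\]
Conditioning on the last trial gives
\[
B_t(j+1)=\frac1q\,B_{t-1}(j)+\Big(1-\frac1q\Big)B_t(j).
\]
The claim follows by induction on $j$.
\end{proof}

The same binomial distribution governs the parameters in \eqref{eq:cascade}. This is where cascade codes enter the converse.

\begin{prop}\label{prop:ceiling}
Let $\nu$ be an integer with $\mu\le\nu\le k-2$ and $\nu>\kappa$, and put $\varepsilon=1-\kappa/\nu$. Then
\begin{align}
E_{\nu+1}(k)\le\frac{2kA}{(\nu+2)\,\varepsilon^3}+\kappa\nu R.\label{eq:ceiling}
\end{align}
\end{prop}
\begin{proof}
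By \eqref{eq:telescope} and Lemma~\ref{lm:binomial}, we have $E_{\nu+1}(k)\le T_\nu(k)\le B_\nu(k)+\kappa\nu R$. It remains to bound $B_\nu(k)$.

Write $P_x=\Pr(X_k=x)=\binom kx r^{k-x}/q^k$. Since $k-\kappa=r\kappa$, for $\nu\le x\le k$ we have
\[
\frac{P_{x+1}}{P_x}=\frac{k-x}{r(x+1)}\le\frac\kappa\nu=1-\varepsilon .
\]
Therefore
\begin{align}
B_\nu(k)\le q^2\beta P_{\nu+2}\sum_{i\ge0}\binom{i+2}{2}(1-\varepsilon)^i=\frac{q^2\beta P_{\nu+2}}{\varepsilon^3}.\label{eq:tail}
\end{align}
On the other hand,
\[
\beta_{\nu+1}=\sum_{i=0}^{\nu}r^{\nu-i}\binom{k-1}{i}\le r^{\nu}\Big(\frac qr\Big)^{k-1},\qquad
A_{\nu+1}=\frac{\nu+2}{k}\binom{k}{\nu+2}.
\]
Since $\nu\ge\mu$, inequality \eqref{eq:segment} and Lemma~\ref{lm:cascade} give
\[
\frac A\beta\ge\frac{A_{\nu+1}}{\beta_{\nu+1}}\ge\frac{\nu+2}{k}\,rq\,P_{\nu+2}.
\]
As $q\le2r$, it follows that $q^2\beta P_{\nu+2}\le2kA/(\nu+2)$. Substituting this into \eqref{eq:tail} completes the proof.
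\end{proof}

\section{The Redundancy Bounds}\label{sec:bounds}

\subsection{Modes Above the Threshold}
\begin{prop}\label{prop:high}
Let $\nu\ge\mu$ be an integer such that $\varepsilon=1-\kappa/\nu$ satisfies $\varepsilon\ge\nu^{-1/3}$. Then
\begin{align}
kA\le\big(\nu+2+10\,\varepsilon^{-2}\ln(\nu+2)\big)R.\label{eq:high}
\end{align}
\end{prop}
\begin{proof}
If $\nu\ge k-1$, the claim follows from $R\ge A$. So assume $\nu\le k-2$, and put
\[
\Delta=\frac2\varepsilon,\qquad N=\Big\lceil\frac{4\ln(\nu+2)}{\varepsilon}\Big\rceil,\qquad \lambda=\nu+2+N\Delta .
\]
Then $N\ge3$ and $N\Delta\le10\,\varepsilon^{-2}\ln(\nu+2)$. Suppose that \eqref{eq:high} fails. Then $R<\bar R$, where $\bar R=kA/\lambda$, and we may use $\bar R$ in place of $R$ in \eqref{eq:code:1}, \eqref{eq:amp} and \eqref{eq:ceiling}.

Let $t_i=\lambda-1-i\Delta$ for $0\le i\le N$, so that $t_N=\nu+1$. Since each $t_i$ exceeds $\nu$,
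\[
\Big(1-\frac1\Delta\Big)\frac{t_i}{\kappa}\ge\frac{1-\varepsilon/2}{1-\varepsilon}
=\exp\Big(\int_{\varepsilon/2}^{\varepsilon}\frac{du}{1-u}\Big)\ge\exp(\varepsilon/2).
\]
Inequality \eqref{eq:code:1} gives $E_{t_0}(k)\ge\bar R$. For $1\le i\le N$, Proposition~\ref{prop:amp} gives
\[
E_{t_i}(k)\ge(1+i\Delta)\bar R+\exp(\varepsilon/2)\,E_{t_{i-1}}(k).
\]
Iterating this and using $N\ge3$, we find
\begin{align}
E_{\nu+1}(k)\ge\Big(\exp(N\varepsilon/2)+\frac{N(N+1)}{2}\Delta\Big)\bar R\ge\big((\nu+2)^2+2N\Delta\big)\bar R.\label{eq:high:lower}
\end{align}
On the other hand, $(\nu+2)\varepsilon^3\ge1$ and $\kappa<\nu$. So Proposition~\ref{prop:ceiling} gives
\[
E_{\nu+1}(k)\le(2\lambda+\nu^2)\bar R=\big(\nu^2+2\nu+4+2N\Delta\big)\bar R .
\]
This contradicts \eqref{eq:high:lower}, because $\nu\ge1$ and $\bar R>0$.
\end{proof}

\subsection{Modes Below the Threshold}
Below the threshold no amplification is needed, and a bound of the same kind as that of \cite{tiankd} suffices. Put $\ell=\mu+1$. Summing \eqref{eq:telescope} over $t=1,\dots,\ell$ gives
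\[
\sum_{t=1}^{\ell}E_t(k)\le T_0(k)\le\binom k2\beta .
\]
Now use \eqref{eq:code:2} for $t\le\mu$, and use \eqref{eq:code:1} with $C_\ell(k)\ge0$ for $t=\ell$. This gives
\begin{align}
\binom{\ell+1}{2}R\ge\Lambda(\alpha,\beta):=k(\alpha-q\beta)+\sum_{t=1}^{\mu}(k-qt)\alpha-\binom k2\beta.\label{eq:Lambda}
\end{align}

\begin{ex}
The derivation of \eqref{eq:Lambda} is also valid for $d=k$. For $k=d=3$ and $\mu=1$, it reads $3R\ge5\alpha-6\beta$. This is the bound $3F\le4\alpha+6\beta$ of \cite{tian433}.
\end{ex}

\begin{prop}\label{prop:low}
If $\mu+2<\kappa$, then \eqref{eq:main:low} holds.
\end{prop}
\begin{proof}
Both $\Lambda$ and $\Rc$ are linear in $(\alpha,\beta)$ on the segment. So it suffices to compare them at the two modes $s\in\{\mu,\mu+1\}$.

Put $f_m=r^{s-m}\binom km$ for $0\le m\le s$. Then $\alpha_s=\sum_mf_m$ and $k\beta_s=\sum_mmf_m$, so
\begin{align}
\Lambda(\alpha_s,\beta_s)=\sum_{m=0}^{s}f_m\Big[\ell k-\frac{(k-1)m}{2}-qm-q\binom\ell2\Big].\label{eq:low:1}
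\end{align}
Let $g(m)=\ell m-\binom m2$. Then $g(0)=0$ and $g(\ell)=g(\ell+1)=\binom{\ell+1}{2}$. The quantity $f_m\frac{k-m}{m+1}$ equals $rf_{m+1}$ for $m<s$, and it equals $R_s$ for $m=s$. By telescoping,
\begin{align}
\binom{\ell+1}{2}R_s&=\sum_{m=0}^{s}f_m\Big[\frac{k-m}{m+1}\,g(m+1)-r\,g(m)\Big]\nonumber\\
&=\sum_{m=0}^{s}f_m\Big[\ell k-\frac{(k-1)m}{2}-q\,g(m)\Big],\label{eq:low:2}
\end{align}
where the second line uses $g(m+1)=(m+1)(\ell-m/2)$. Subtracting \eqref{eq:low:1} from \eqref{eq:low:2}, we get
\begin{align}
\binom{\ell+1}{2}R_s-\Lambda(\alpha_s,\beta_s)=q\sum_{m=0}^{s}f_m\binom{\ell-m}{2}=q\sum_{i=1}^{\mu}f_{\mu-i}\binom{i+1}{2}.\label{eq:low:3}
\end{align}

Put $\rho=(\mu+2)/\kappa<1$. For $1\le m\le\mu+2$ we have $k-m+1>k-\kappa=r\kappa$, and hence $rm/(k-m+1)\le\rho$. This shows that $f_{m-1}\le\rho f_m$ for $1\le m\le s$, and that $rf_s\le\rho R_s$. Therefore $f_{\mu-i}\le\rho^{i+1}R_s/r$.

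Since $q\le2r$ and $\sum_{i\ge1}\binom{i+1}{2}\rho^i=\rho/(1-\rho)^3$, the right side of \eqref{eq:low:3} is at most $2\rho^2R_s/(1-\rho)^3$. Dividing by $\binom{\ell+1}{2}R_s$, we see that the relative loss is at most
\[
\frac{4\rho^2}{(\mu+1)(\mu+2)(1-\rho)^3}\le\frac{6}{\kappa^2(1-\rho)^3}=\frac{6\kappa}{(\kappa-\mu-2)^3}.
\]
Together with \eqref{eq:Lambda}, this proves \eqref{eq:main:low}.
\end{proof}

\subsection{The Uniform Bound}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Inequality \eqref{eq:main:low} is Proposition~\ref{prop:low}. Inequality \eqref{eq:main:high} follows from \eqref{eq:Rcas} and Proposition~\ref{prop:high} with $\nu=\mu$.

To prove \eqref{eq:main}, put $x=\big(M^2\ln(M+2)\big)^{1/3}$ and $\delta=x/M$. For $M\ge1$ we have $1\le\ln(M+2)\le1.1M$. Hence $x^3\ge M^2\ge1$ and $M+3x\le4.1M$.

Take $\nu=\lceil M+3x\rceil$, so that $\nu\ge\mu$, and let $\varepsilon=1-\kappa/\nu$. Then
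\[
\varepsilon\ge\frac{3x}{M+3x}\ge\frac{3x}{4.1M},\qquad
\varepsilon^3\nu\ge\frac{27x^3}{(4.1M)^2}>1,\qquad
\nu+2\le4.1M+3\le(M+2)^2 .
\]
So Proposition~\ref{prop:high} applies, and $10\,\varepsilon^{-2}\ln(\nu+2)\le20\,(4.1/3)^2x\le38x$. Since $\nu+2\le M+6x$, we obtain $kA\le(M+44x)R$. By \eqref{eq:Rcas},
\begin{align}
\frac{\Rc}{R}\le\frac{M+44x}{\mu+1}.\label{eq:ratio}
\end{align}

\noindent\textbf{Case I: $\mu+2>M-3x$.} Here $\mu+1\ge\max\{2,\,M-4x\}$. If $\delta\le1/8$, then \eqref{eq:ratio} is at most $(1+44\delta)/(1-4\delta)\le1+96\delta$. If $\delta>1/8$, then $M$ is bounded by an absolute constant, and so is \eqref{eq:ratio}. In that case \eqref{eq:main} holds for a large enough absolute constant $c$.

\noindent\textbf{Case II: $\mu+2\le M-3x$.} Here $M=\kappa$. Proposition~\ref{prop:low} applies, and its relative loss is at most $6M/(27x^3)\le2/(9M)$. Hence $\Rc/R\le1+1/M\le1+\delta$.
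\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Asymptotic vs.\ Exact Optimality}
Theorem~\ref{thm:main} falls short of the conjecture of \cite{cascade}, which asks for the factor $1$. It does not determine any new segment exactly for finite parameters. When both $\mu$ and $k/(d-k+1)$ stay bounded, it gives only a constant factor. The constants have not been optimized, and they are too large to be informative for small systems.

What the theorem does show is that the shape of the trade-off does not depend on linearity. The threshold at mode $k/(d-k+1)$ and the binomial decay beyond it hold for every code. For example, when $\mu\ge\max\{2\kappa,8\}$, Proposition~\ref{prop:high} says that no code has a larger ratio $kA/R$ than a cascade code whose mode is $O(\log\mu)$ higher.

\subsection{Future Work}
Above the threshold, two steps of the proof lose information. Proposition~\ref{prop:amp} uses only $E_t(k)\ge E_t(k-1)$, and pays for this by lowering $t$ by $\Delta$ rather than by $1$. Lemma~\ref{lm:binomial} charges the whole redundancy of $k$ nodes to every smaller set of nodes. Sharpening either step is a natural route toward the exact conjecture. An intermediate goal is to replace the $O(\log\mu)$ modes above by a constant.

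\appendices
\section{Proof of Corollaries~\ref{cor:uniform} and~\ref{cor:limit}}\label{app:cor}

\begin{proof}[Proof of Corollary~\ref{cor:uniform}]
Inequality \eqref{eq:main} is homogeneous in $(\alpha,\beta,F)$, and $\Rc$ is continuous. The function $\ln(M+2)/M$ is decreasing and tends to zero.

A sequence of codes whose normalized parameters approach a point of segment $\mu$ may be taken to lie on segment $\mu$, by slightly increasing the allowed $\beta$. Hence \eqref{eq:main} holds with $\Ro$ in place of $R$. The claims now follow from $M\ge1$, $M\ge\mu$ and $M\ge\kappa$, respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
Since $\kappa\to\infty$, Corollary~\ref{cor:uniform} gives $\Ro/\Rc\to1$. By \eqref{eq:Rcas}, it suffices to prove that $\mu/k\to p$.

For $s\in[k]$, equation \eqref{eq:cascade} and Lemma~\ref{lm:cascade} give
\begin{align}
\frac{A_s}{\beta_s}=\frac{r\Pr(X_{k-1}=s)}{\Pr(X_{k-1}<s)}.\label{eq:hazard}
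\end{align}
By \eqref{eq:segment}, we have $A_{\mu+1}/\beta_{\mu+1}<A/\beta\le A_\mu/\beta_\mu$. Pass to a subsequence on which $\mu/k\to p'$.

Suppose first that $p'<1/q$. For large $k$ and $1\le i\le\mu+1$, the ratio
\[
\frac{\Pr(X_{k-1}=i-1)}{\Pr(X_{k-1}=i)}=\frac{ri}{k-i}
\]
is at most a constant smaller than one. Then \eqref{eq:hazard} with $s=\mu+1$ is bounded away from zero, which contradicts $A/\beta\to0$.

So $p'\ge1/q$. For $s\le k-1$ with $s/k\to p'$, Stirling's formula shows that the numerator of \eqref{eq:hazard} is $\exp(-k\,\KL(p'\|1/q)+o(k))$ and that its denominator is $\exp(o(k))$. If $p'<1$, we apply this to $s=\mu$ and $s=\mu+1$, and get $\gamma=\KL(p'\|1/q)$. If $p'=1$, we apply it to $s=\mu$, and get $\gamma\ge\ln q$.

The function $\KL(\cdot\|1/q)$ increases strictly from $0$ to $\ln q$ on $[1/q,1]$. Hence $p'=p$ in both cases.
\end{proof}

\end{document}
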